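\documentclass{amsproc}
\usepackage{amssymb,mathrsfs}
\allowdisplaybreaks
\newcommand{\BF}{\mathbf F}\newcommand{\BR}{\mathbf R}\newcommand{\BZ}{\mathbf Z}
\newcommand{\OO}{\mathcal O}\newcommand{\PP}{\mathcal P}\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}\newcommand{\JJ}{\mathcal J}\newcommand{\TT}{\mathcal T}
\newcommand{\N}{\mathrm N}\newcommand{\Tr}{\mathrm{Tr}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\As}{\mathrm{As}}\newcommand{\SL}{\mathrm{SL}}\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}\newcommand{\ve}{\varepsilon}\newcommand{\vk}{\varkappa}
\newcommand{\sn}{\mathsf n}\newcommand{\sa}{\mathsf a}\newcommand{\sw}{\mathsf w}
\newcommand{\sk}{\mathsf k}\newcommand{\bp}{\mathbf p}
\newcommand{\fn}{\mathfrak n}\newcommand{\fq}{\mathfrak q}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
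\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[The Second Moment of $L(1/2,\As(f)\times\phi)$]{On the Second Moment of $L(1/2,\As(f)\times\phi)$ in Short Intervals of Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ run over the Hilbert eigenforms of full level and weight $(k,k)$ over a real quadratic field of narrow class number one, and let $\phi$ be a fixed Hecke--Maass cusp form. We show that the second moment of $L(1/2,\As(f)\times\phi)$ is $O(k^{5/2+\ve})$. The previous exponent, due to Li and Qi, was $7/2$. Our bound persists after summation over $\sqrt k$ consecutive weights, and it then has the strength of the Lindel\"of hypothesis.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\BF$ be a real quadratic field of discriminant $D$ and narrow class number one, with ring of integers $\OO$. For even $k$, let $H_k$ be a Hecke basis of the cusp forms of weight $(k,k)$ for $\SL_2(\OO)$. It has $\asymp k^2$ elements. From the normalized Hecke eigenvalues $\lambda_f$ of $f\in H_k$, Asai \cite{Asai} formed
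\[
L(s,\As(f))=\zeta(2s)\sum_{n\ge1}\lambda_f(n)n^{-s}.
\]
By work of Ramakrishnan \cite{Ra} and Krishnamurthy \cite{Kr}, this series belongs to an isobaric automorphic representation $\As(f)$ of $\mathrm{GL}_4$ over $\mathbf Q$.

Luo \cite{Luo} bounded the second moment of $L(1/2,\As(f))$ by $k^{2+\ve}$, and Li and Qi \cite{LQ2} evaluated it asymptotically. Convolution with a Hecke--Maass cusp form $\phi$ for $\SL_2(\BZ)$ raises the conductor from $k^2$ to $k^4$. For this problem Li and Qi \cite[Theorem 1.1]{LQ} proved
\begin{equation}\label{LQ}
\sideset{}{^\star}\sum_{f\in H_k}|L(1/2,\As(f)\times\phi)|^2\ll k^{7/2+\ve},
\end{equation}
the sum being over those $f$ with $\As(f)$ cuspidal. Convexity gives the exponent $4$, and the Lindel\"of hypothesis predicts $2$.

\subsection{Main Results}
The field $\BF$ and the form $\phi$ are fixed throughout. No cuspidality condition is placed on $\As(f)$.

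\begin{theorem}\label{T1}
For even $k\ge2$,
\[
\sum_{f\in H_k}|L(1/2,\As(f)\times\phi)|^2\ll_\ve k^{5/2+\ve}.
\]
\end{theorem}

This follows by positivity from a mean Lindel\"of bound in short intervals.

\begin{theorem}\label{T2}
For $K\ge1$,
\[
\sum_{\substack{K<k\le K+\sqrt K\\ 2\mid k}}\ \sum_{f\in H_k}|L(1/2,\As(f)\times\phi)|^2\ll_\ve K^{5/2+\ve}.
\]
\end{theorem}

For the same sum, which has $\asymp K^{5/2}$ terms, \cite[Remark 1.6]{LQ} gives $K^{7/2+\ve}$.

\begin{coro}
Let $\eta>0$. The moment in Theorem \ref{T1} is at most $k^{2+\eta}$ for all even $k\in(K,K+\sqrt K]$ with $O_\ve(K^{1/2-\eta+\ve})$ exceptions.
\end{coro}

\begin{remark}
The conjectured exponent $2$ is thus reached for almost all weights, even in short intervals. We do not prove it for every weight. Note that an optimal first moment bound combined with convexity would give only the exponent $3$.
\end{remark}

Write $\lambda(m)$ for the Hecke eigenvalues of $\phi$, and put $\omega_f=1/L(1,\mathrm{Ad}f)\gg k^{-\ve}$. Let $\PP$ contain one totally positive generator of each primitive ideal of $\OO$, that is, each ideal with no rational divisor greater than $1$. Theorem \ref{T2} will be deduced from the next estimate.

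\begin{theorem}\label{T3}
Let $\ve>0$ be small and $1/2\le Y\le K^{2+\ve}$. Let $V$ be smooth with support in $[1,4]$, and put
\[
A_f(Y;V)=\sum_{\mu\in\PP}\sum_{m\ge1}\lambda(m)\lambda_f(m\mu^2)V\big(m\,\N(\mu)^2/Y\big).
\]
Then, for some $j=j(\ve)$,
\[
\sum_{\substack{K<k\le K+\sqrt K\\ 2\mid k}}\ \sum_{f\in H_k}\omega_f|A_f(Y;V)|^2\ll_\ve K^{5/2+O(\ve)}\,Y\,\|V\|_{C^j}^2 .
\]
\end{theorem}

\subsection{Remarks on the Proof of Theorem \ref{T3}}
Like Li and Qi, we apply the Petersson formula and use the average over $k$ to turn the Bessel products into $J_0$. They continue with a large sieve for arbitrary coefficients, and they point out in \cite[Remark 1.4]{LQ} that a suitable Vorono\"i formula is lacking. We obtain such a formula by keeping the $\mu$-sum inside the square (Lemma \ref{Vor}). Its dual side consists of Fourier coefficients of a function $E$ on $\Sp_4(\BZ)\backslash\Sp_4(\BR)$. The off-diagonal term then becomes a horocycle integral of the Fourier--Jacobi coefficients of $E$ against values of $\phi$ at sublattices. We estimate it by a large sieve over sublattices (Lemma \ref{LS}).

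Several ideas come from elsewhere. The function $E$ is an incomplete Klingen Eisenstein series. Its appearance is suggested by the integrals for $\mathrm{SO}_{2n}\times\mathrm{GL}_n$ in \cite{GPSR} and by the restrictions of Yoshida lifts in \cite{BFS}. Mean squares of Fourier--Jacobi coefficients, and their pairings with the operators $V_b$ of \cite{EZ}, go back to Kohnen and Skoruppa \cite{KS}. Weight functions are realized in the Kirillov model as in \cite{BH}. The one-term case of Lemma \ref{LS} is a form of the sup-norm bound of Bernstein and Reznikov \cite{BR}.

\subsection*{Notation}
We fix a small $\ve>0$ and take $K$ large. Implied constants may depend on $\BF$, $\phi$, $\ve$. We write $X\prec X'$ for $X\ll K^{O(\ve)}X'$. A quantity is \emph{negligible} if it is $O(K^{-A})$ for a fixed $A$ that may be chosen as large as we please. A family of smooth functions is \emph{bounded} if it has a common compact support and each derivative is uniformly bounded. Vectors are rows, $e(x)=\exp(2\pi ix)$, and $[z,z']=z_1z_2'-z_2z_1'$.

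\section{Preliminaries}

\subsection{Petersson Formula in Even and Odd Weights}
Let $\xi'$ be the conjugate of $\xi\in\BF$, and set
\[
e_\BF[x]=e(\Tr(x/\sqrt D)),\qquad S_\BF(\eta,\xi;c)=\sum_{ad\equiv1\,(c)}e_\BF[(\eta a+\xi d)/c].
\]
We need the Petersson formula of \cite{Luo03} in odd weights too. The signs and the factor $\sqrt D$ in the Bessel functions matter here, so we recall the calculation.

\begin{lem}\label{Pet}
For $k=\vk+1\ge3$ and totally positive $\xi,\eta\in\OO$, let
\[
\mathcal K_k(\xi,\eta)=\sum_{\substack{\epsilon\in\OO^\times\\ \epsilon^2\eta=\xi}}\N(\epsilon)^k+\frac{4\pi^2}{\sqrt D}\sum_{c\in\OO\smallsetminus0}\frac{S_\BF(\eta,\xi;c)}{\N c}J_\vk\Big(\frac{4\pi\sqrt{\xi\eta}}{c\sqrt D}\Big)J_\vk\Big(\frac{4\pi\sqrt{\xi'\eta'}}{c'\sqrt D}\Big).
\]
All square roots are positive, while $c$, $c'$, $\N c$ keep their signs. The kernel $\mathcal K_k$ is positive semi-definite. For even $k$ it equals $C_\BF\vk^{-2}\sum_{f\in H_k}\omega_f\lambda_f(\xi)\lambda_f(\eta)$, with $C_\BF>0$.
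\end{lem}

\begin{proof}
A unit of norm $-1$ identifies Hilbert modular forms with holomorphic forms on the product of the upper and lower half-planes. On this product consider $\sum_\gamma\N(cz+d)^{-k}e_\BF[\eta\,\gamma z]$, where $\gamma$ runs over $\SL_2(\OO)$ modulo translations and has bottom row $(c,d)$. Apply Poisson summation over $\OO$, which has covolume $\sqrt D$, and use
\[
\int_{\mathrm{Im}\,z=1}z^{-k}e(-\alpha/z-\beta z)\,dz=2\pi i^{-k}(\beta/\alpha)^{\vk/2}J_\vk(4\pi\sqrt{\alpha\beta})\qquad(\alpha,\beta>0).
\]
The lower half-plane gives an extra $(-1)^k$, which cancels $i^{-2k}$. So the $\xi$-th Fourier coefficient is $\N(\xi/\eta)^{\vk/2}\mathcal K_k(\xi,\eta)$. By unfolding, $\mathcal K_k$ is the Gram matrix of positive multiples of these series. For even $k$, expand them in $H_k$ and use the Rankin--Selberg formula for $\|f\|^2$.
\end{proof}

\subsection{The Representation Generated by $\phi$}
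Uniformly in $\alpha\in\BR$ we have \cite[Theorems 3.2 and 8.1]{Iw}
\begin{equation}\label{Wil}
\sum_{m\le x}\lambda(m)^2\ll x,\qquad \sum_{m\le x}\lambda(m)e(m\alpha)\ll x^{1/2+\ve}.
\end{equation}
Put $G=\SL_2(\BR)$, $\Gamma=\SL_2(\BZ)$, and
\[
\sn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad \sa(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad \sw_C=\begin{pmatrix}0&1/C\\-C&0\end{pmatrix}.
\]
Give $\Gamma\backslash G$ volume one. The form $\phi$ generates a unitary principal series $\VV\subset L^2(\Gamma\backslash G)$ with real parameter $t_\phi\ne0$. We use its Kirillov model $L^2(\BR^\times,du/|u|)$; see \cite{CPS,BH}. A smooth vector $W$ corresponds to a function $\phi_W$ with
\begin{equation}\label{Kir}
\phi_W(\sn(x)\sa(y))=\sum_{m\ne0}\frac{\lambda(|m|)}{\sqrt{|m|}}W(my)e(mx),\qquad \phi_{gW}(g')=\phi_W(g'g).
\end{equation}
Every $W\in C_c^\infty(\BR^\times)$ is a smooth vector. The Lie algebra acts through $2\pi iu$, $u\partial_u$, and $u^{-1}$ times a quadratic polynomial in $u\partial_u$. For $W\in C_c^\infty(\BR_+)$ and $v>0$,
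\begin{equation}\label{Weyl}
\sw_CW(\pm v)=\frac{\sqrt v}{|C|}\int_0^\infty W(u)\JJ_\pm\Big(\frac{4\pi\sqrt{uv}}{|C|}\Big)\frac{du}{\sqrt u},
\end{equation}
where $\JJ_+$ and $\JJ_-$ are constant multiples of $J_{-2it_\phi}-J_{2it_\phi}$ and $K_{2it_\phi}$ respectively.

We regard $\phi_W$ as a function of plane lattices, by $\phi_W(t\BZ^2g)=\phi_W(g)$ for $t>0$. Let $\mathrm m(L)$ be the length of a shortest non-zero vector in a lattice $L$. If $L$ has covolume one, cuspidality gives
\begin{equation}\label{decay}
\phi_W(L)\ll_A\min\{1,\mathrm m(L)\}^A,
\end{equation}
the implied constant being a continuous semi-norm of the smooth vector $W$.

\subsection{Bessel Functions}
Neumann's addition theorem \cite[\S11.2]{Wa} states that, for real $x,y$,
\begin{equation}\label{Neu}
\sum_{\vk\in\BZ}J_\vk(x)J_\vk(y)e^{i\vk t}=J_0(\omega),\qquad \omega^2=(x-y)^2+4xy\sin^2(t/2).
\end{equation}
Hankel's integrals \cite[\S7.2]{Wa} give, for $x>0$,
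\begin{equation}\label{Han}
J_0(x)=\sum_\pm\frac{e^{\pm i(x-\pi/4)}}{\sqrt x}A_0\Big(\frac{\pm1}x\Big),\qquad
\JJ_+(x)=\sum_\pm\frac{e^{\pm i(x+\pi/4)}}{\sqrt x}A_{2it_\phi}\Big(\frac{\pm1}x\Big).
\end{equation}
Here $A_\nu(s)$ is a constant multiple of $\int_0^\infty e^{-u}u^{\nu-1/2}(1+ius/2)^{\nu-1/2}du$. In particular it is smooth on $\BR$, including at $s=0$.

\subsection{A Large Sieve over Sublattices}
Decompose $v\in\VV$ into $\mathrm{SO}_2$-types $v_n$. For $Z\ge1$ put
\[
\|v\|_Z^2=\sum_n(1+|n|/Z)^6\|v_n\|^2 .
\]
The next lemma is proved in Appendix \ref{AppA}.

\begin{lem}\label{LS}
Let $1\le M\le Z^2$. Uniformly in the lattice $L_0$ and the smooth vector $v$,
\[
\sum_{L\subset L_0,\ [L_0:L]\le M}|\phi_v(L)|^2\ll ZM^{3/2}\|v\|_Z^2 .
\]
\end{lem}

\subsection{Quasi-periodic Functions}
For $b\in\BZ_+$ let $X_b$ be the space of plane lattices of covolume $b$, with its invariant probability measure. By invariance, for functions of pairs $L\subset L'$ of index $m$,
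\begin{equation}\label{swap}
\int_{L'\in X_b}\ \sum_{L\subset L'}=\int_{L\in X_{bm}}\ \sum_{L'\supset L}.
\end{equation}
For $L\in X_b$, let $\HH(L)$ be the Hilbert space of functions on $\BR^2$ with
\[
\Phi(\zeta+l)=e([\zeta,l])\Phi(\zeta)\qquad(l\in L),
\]
where $\|\Phi\|^2$ is the mean of $|\Phi|^2$. If $L\subset L'$ both have integral covolume, then $\HH(L')\subset\HH(L)$ isometrically. Let $\Pi_{L'}$ be the orthogonal projection onto $\HH(L')$. Let $\mathscr H_b$ be the space of square-integrable sections $L\mapsto\Xi(L)\in\HH(L)$ over $X_b$, and define
\[
V_m:\mathscr H_b\to\mathscr H_{bm},\qquad V_m\Xi(L)=\sum_{[L':L]=m}\Xi(L').
\]
The next lemma is proved in Appendix \ref{AppB}.

\begin{lem}\label{frame}
{\rm(1)} Let $b_2$ be square-free and prime to $b_1$. For $L\in X_{b_1b_2}$ and $\Phi\in\HH(L)$, we have $\sum_{[L':L]=b_2}\|\Pi_{L'}\Phi\|^2\ll b_2^\ve\|\Phi\|^2$.

{\rm(2)} For $\Xi\in\mathscr H_1$ and any $m\ge1$, we have $\|V_m\Xi\|^2\ll m^{1+\ve}\|\Xi\|^2$.
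\end{lem}

\section{Initial Reductions}

\subsection{Set-up}
Only finitely many derivatives of $V$ will be used, so we may suppose that $V$ lies in a bounded family. For $\mu,\nu\in\PP$ abbreviate
\[
q=\N\nu,\qquad \tilde m=m\,\N(\mu)^2,\qquad \tilde n=nq^2 .
\]
Fix a non-negative $w\in C_c^\infty(\BR)$ with $w\ge1$ on $[-1,1]$. By Lemma \ref{Pet} the odd weights may be added by positivity. Hence Theorem \ref{T3} follows from
\begin{equation}\label{goal}
\sum_{\vk\in\BZ}w\Big(\frac{\vk-K}{\sqrt K}\Big)\sum_{\nu,n}\sum_{\mu,m}\lambda(n)\lambda(m)\overline V\Big(\frac{\tilde n}Y\Big)V\Big(\frac{\tilde m}Y\Big)\mathcal K_{\vk+1}(n\nu^2,m\mu^2)\prec\sqrt K\,Y .
\end{equation}

\subsection{Application of the Petersson Formula}
An ideal has $O(1)$ representations as $(m\mu^2)$. By \eqref{Wil}, the diagonal term therefore contributes $O(\sqrt KY)$.

In the off-diagonal term call the modulus $c_0$, and put
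\[
c=\mu'c_0,\qquad c\nu'=v_1-v_2\sqrt D/2,\qquad \mathcal N=v_1^2-Dv_2^2/4=q\,\N c .
\]
Then $2v_1,v_2\in\BZ$, and the Bessel arguments are $x,y=4\pi\sqrt{\tilde m\tilde n/D}\big/(v_1\mp v_2\sqrt D/2)$. So in \eqref{Neu} we have
\begin{equation}\label{omega}
\omega=\frac{4\pi\sqrt{\tilde m(\tilde nv_2^2+b_t\mathcal N)}}{|\mathcal N|},\qquad b_t=\frac{4\tilde n\sin^2(t/2)}D .
\end{equation}

\subsection{Truncation and Partition}
Since $|J_\vk(x)|\le\min\{1,|x|^\vk\}$, we may impose $|v_1|,|v_2|\le K^3$ with negligible error. Only $K^{O(1)}$ terms remain. With $\widehat w(t)=\int w(u)e^{-iut}du$, \eqref{Neu} gives
\[
\sum_\vk w\Big(\frac{\vk-K}{\sqrt K}\Big)J_\vk(x)J_\vk(y)=\frac{\sqrt K}{2\pi}\int\widehat w(\sqrt Kt)e^{-iKt}J_0(\omega)\,dt .
\]
The range $|t|>K^{\ve-1/2}$ is negligible. We partition the rest smoothly into $|t|\le4\theta_0$, where $\theta_0=K^{2\ve-1}$, and dyadic ranges. The off-diagonal term becomes a constant times $\sqrt K$ times a sum of $O(\log K)$ expressions
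\begin{equation}\label{P}
\sum_{\nu,n}\sum_{\mu,m}\lambda(n)\lambda(m)\overline V\Big(\frac{\tilde n}Y\Big)V\Big(\frac{\tilde m}Y\Big)\sum_{c_0}\frac{S_\BF(m\mu^2,n\nu^2;c_0)}{\N c_0}\int e^{\pm iKt}w_1\Big(\frac t\theta\Big)J_0(\omega)\,dt,
\end{equation}
with $w_1$ in a bounded family. One of them, denoted $P_0$, has $\theta=\theta_0$ and $w_1$ supported in $[-4,4]$. The others, denoted $P_\theta$, have $\theta_0\le\theta\le K^{\ve-1/2}$ and $w_1$ supported in $[1,4]$.

\subsection{Reductions}
The following bounds imply \eqref{goal}, and hence Theorem \ref{T3}.

\begin{proposition}\label{prop}
We have $P_0\prec Y$ and $P_\theta\prec K^{3/2}\theta^3\,Y$.
\end{proposition}

\section{Estimates for $P_0$}

The $j$-th derivative of $J_0(\sqrt u)$ is $O((1+u)^{-j/2})$ for $u\ge0$. For $|t|\le4\theta_0$ we have $\omega\gg|x-y|$ and $(\theta_0\partial_t)^j\omega^2\ll|xy|\theta_0^2$ for $j\ge1$. If $|xy|\theta_0^2\le1+|x-y|$, it follows that $(\theta_0\partial_t)^jJ_0(\omega)\ll1$, and then the $t$-integral is negligible.

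Now $|xy|\asymp Y^2/|\mathcal N|$ and $|x-y|\asymp Y|v_2|/|\mathcal N|$. We may therefore assume $|\mathcal N|+Y|v_2|\ll Y^2\theta_0^2$, which gives $v_2\prec1$ and $v_1\prec K$. For each pair $\mu,\nu$ this leaves $\prec K$ values of $c_0$, independently of $m,n$.

Next, the Fourier transform of $V(u)\overline V(v)J_0(z\sqrt{uv})$ has $L^1$-norm $O(1)$, uniformly in $z\ge0$. This is clear for $z\le1$. For $z>1$ use \eqref{Han}, and cut the support smoothly into $O(\sqrt z)$ sectors of angle $z^{-1/2}$. On each sector subtract from $z\sqrt{uv}$ its tangent plane along the central ray, and rescale the sector linearly to unit size. The result is $z^{-1/2}$ times a function in a bounded family. Neither operation changes the $L^1$-norm of the Fourier transform, so the claim follows.

Open the Kloosterman sum, separate $m$ and $n$ by Fourier inversion, and apply the second bound in \eqref{Wil} to each variable. We obtain
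\[
P_0\prec\theta_0K\sum_{\N\mu,\,\N\nu\ll\sqrt Y}\frac Y{\N\mu\,\N\nu}\prec Y .
\]

\section{Vorono\"i Summation and the Group $\Sp_4$}

\subsection{The Coefficients $\rho(T,c)$}
Identify $\OO$ with $\BZ^2$ by a basis for which $[z,c]=\Tr(zc'/\sqrt D)$. Let $\Sym$ denote the symmetric $2\times2$ matrices. For $c\in\BR^2$ and $T\in\Sym(\BR)$ put
\[
c^\perp=(c_2,-c_1),\qquad Q_c=(c^\perp)^tc^\perp,\qquad T(c)=\tr(TQ_c)=T_{11}c_2^2-2T_{12}c_1c_2+T_{22}c_1^2 .
\]
Half-integral matrices $T$ thereby correspond to integral quadratic forms on $\OO$.

Give $\BR^4=\BR^2\times\BR^2$ the symplectic form $\langle(z,\zeta),(c,\delta)\rangle=z\cdot\delta-\zeta\cdot c$. We view $\Sp_4(\BZ)\backslash\Sp_4(\BR)$ as the space of self-dual lattices. For $S\in\Sym(\BR)$ and $\det A>0$, let
\[
(c,\delta)\mathbf n(S)=(c,\delta+cS),\qquad (c,\delta)\mathbf m(A)=(cA,\delta A^{-t}).
\]
Let $\Lambda$ be self-dual, and let $x=(c,\delta)\in\Lambda$ be primitive with $c\ne0$. Then $\ell_x=\{S:\delta+cS=0\}$ is a line $\{S_0+\tau Q_c\}$, which we equip with the measure $d\tau$. For $S\in\ell_x$ define
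\[
\Lambda_{x,S}=\big\{([z,c],t):(z,tc^\perp)\in\Lambda\mathbf n(S)\big\}\subset\BR^2 .
\]
This is a copy of the symplectic lattice $(\Lambda\cap x^\perp)/\BZ x$, so it has covolume one. The definition gives
\begin{equation}\label{equiv}
\Lambda_{x,S+\tau Q_c}=\Lambda_{x,S}\,\sn(\tau),\qquad (\Lambda\mathbf m(A))_{x\mathbf m(A),\,A^{-1}SA^{-t}}=\Lambda_{x,S}\,\sa((\det A)^2).
\end{equation}

For $c\in\BZ^2\smallsetminus0$ and a smooth vector $W$, consider the measure
\[
\mathcal E_{c,W}(\eta)=\sum_{\delta:\ x=(c,\delta)\in\BZ^4\text{ primitive}}\ \int_{\ell_x}\phi_W(\BZ^4_{x,S})\,\eta(S)\,d\tau
\]
on $\Sym(\BR)$. It is periodic under $\Sym(\BZ)$. If $r=\gcd(c_1,c_2)$, then $c\,\Sym(\BZ)=r\BZ^2$ and $Q_c/r^2$ is primitive. So on the torus the measure is carried by at most $r^2$ circles, each of length $r^{-2}$. Along each circle the lattice $\BZ^4_{x,S}$ moves on a closed horocycle, where \eqref{Kir} applies. Consequently
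\begin{equation}\label{rho}
\int_{\Sym(\BR)/\Sym(\BZ)}e(-\tr TS)\,d\mathcal E_{c,W}(S)=\rho(T,c)\,W(T(c))
\end{equation}
for half-integral $T$, where $\rho(T,c)$ is independent of $W$ and both sides are zero if $T(c)=0$. Taking for $W$ a dilate of a fixed bump function shows that $\rho(T,c)\ll1$. By \eqref{equiv}, $\rho(T,c)$ does not depend on the chosen basis of $\OO$. We shall need no explicit formula for it.

\subsection{The Summation Formula}

\begin{lem}\label{Vor}
Let $\nu\in\PP$, $n\ge1$, $c\in\OO\smallsetminus0$ and $W\in C_c^\infty(\BR_+)$. Then
\[
\sum_{\mu\in\PP,\ \mu'\mid c}\ \sum_{m\ge1}\frac{\lambda(m)}{\sqrt m}S_\BF(m\mu^2,n\nu^2;c/\mu')W(\tilde m)=|\N c|\sum_{h\in\BZ}\rho(T,c)\,(\sw_{\N c}W)(T(c)),
\]
where $T$ is the quadratic form
\begin{equation}\label{T}
T(z)=n[\nu,z]^2+h\,\N z .
\end{equation}
\end{lem}

\begin{proof}
Identify the second factor of $\BR^4$ with $\BF\otimes\BR$, letting $\delta$ correspond to $d$ when $z\cdot\delta=\Tr(zd/\sqrt D)$ for all $z$. Then $\BZ^4=\OO^2$, and $c^\perp$ corresponds to $c'$. For $\beta\in\BF\otimes\BR$ define $S_\beta$ by $zS_\beta z^t=\Tr(\beta z^2/\sqrt D)$. Thus $\mathbf n(S_\beta)$ sends $(z,\zeta)$ to $(z,\zeta+\beta z)$.

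A primitive $x=(c,d)$ is uniquely $\mu'(c_0,d_0)$ with $\mu\in\PP$ and $c_0,d_0$ coprime. Choose $a_0,b_0,\beta_0\in\OO$ with $a_0d_0-b_0c_0=1$ and $[\beta_0,\mu']=1$. Then $\mu(a_0,b_0)$ and $\beta_0(c_0,d_0)$ form a basis of $(\OO^2\cap x^\perp)/\BZ x$. Take $S=S_{-d/c}\in\ell_x$. A vector $(z,\zeta)\in\OO^2\cap x^\perp$ gives the point
\[
\big(zd-\zeta c,\ \Tr(z/(c\sqrt D))\big)
\]
of $\BZ^4_{x,S}\sw_{\N c}$. Evaluating this on the basis, we find
\[
\BZ^4_{x,S}\sw_{\N c}=\BZ^2\,\sn\big(\Tr(\mu^2a_0/(c_0\sqrt D))\big)\,\sa(\N(\mu)^2).
\]
Put $W^*=\sw_{\N c}W$ and $T_0=n\nu^t\nu$, so that $T_0(z)=n[\nu,z]^2$. By \eqref{Kir}, the left side of the lemma is $g(0)$, where
\[
g(\tau)=\sum_{\substack{d\bmod c\\ x=(c,d)\text{ primitive}}}\phi_{W^*}(\BZ^4_{x,S})\,e(-\tr T_0S)\Big|_{S=S_{-d/c}+\tau Q_c}.
\]

Regard the norm form as a half-integral matrix $\N$. It is proportional to $[e_1,\cdot][e_2,\cdot]$, where $e_1,e_2$ are the primitive idempotents of $\BF\otimes\BR$. Hence $\tr(\N S_\beta)=0$. As the norm form is primitive, $S\mapsto\tr(\N S)$ maps $\Sym(\BZ)$ onto $\BZ$, with kernel $\{S_\beta:\beta\in\OO\}$. So the points $S_\beta+\tau Q_c$, with $\beta$ modulo $\OO$ and $0\le\tau<1/|\N c|$, form a fundamental domain for the torus.

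It follows that the smooth function $g$ has period $1/|\N c|$. Moreover, the integral of $g(\tau)e(-h\tau\N c)$ over a period is \eqref{rho} for $W^*$ and $T=T_0+h\N$. Now evaluate the Fourier series of $g$ at $0$.
\end{proof}

\subsection{An Incomplete Eisenstein Series}

\begin{lem}\label{Eis}
Let $\sigma>0$, and let $U$ lie in a bounded family on $\{T>0\}\times(\BR^2\smallsetminus0)$. There is a smooth function $E$ of self-dual lattices such that
\begin{equation}\label{EF}
E(\BZ^4\mathbf n(S)\mathbf m(A))=\det A\sum_Te(\tr TS)\sum_{c\ne0}\rho(T,c)\,U(A^tTA,cA/\sigma).
\end{equation}
For each left-invariant differential operator $\mathcal D$ and each $j\ge5$,
\begin{equation}\label{EB}
\mathcal DE(\Lambda)\ll_{\mathcal D,j}\sigma^{-2}\min\{1,(\sigma+\sigma^{-1})\mathrm m(\Lambda)\}^j\sum_{x\in\Lambda\smallsetminus0}(1+|x|/\sigma)^{-j}.
\end{equation}
\end{lem}

\begin{proof}
Fix $W_0\in C_c^\infty(\BR_+)$ with $W_0(T(c))=1$ on the support of $U$. Define $\eta$ by $U(T,c)=\int\eta(S,c)e(\tr TS)\,dS$, and put
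\[
E(\Lambda)=\sum_{\substack{x=(c,\delta)\in\Lambda\text{ primitive}\\ c\ne0}}\ \int_{\ell_x}\phi_{W_0}\big(\Lambda_{x,S}\,\sa(\sigma^{-2})\big)\,\eta(S,c/\sigma)\,d\tau .
\]
We have $A^{-1}Q_cA^{-t}=(\det A)^{-2}Q_{cA}$. By \eqref{equiv}, the left side of \eqref{EF} is therefore
\[
(\det A)^{-2}\sum_c\mathcal E_{c,W}\big(\eta(A^{-1}(\,\cdot-S)A^{-t},cA/\sigma)\big),\qquad W(u)=W_0((\det A)^2u/\sigma^2).
\]
Insert the Fourier series given by \eqref{rho}. The change of variables has Jacobian $(\det A)^3$, and \eqref{EF} follows.

Let $S_x$ be the point of $\ell_x$ orthogonal to $Q_c$. It is homogeneous of degree zero in $x$, and $|S_x|\asymp|\delta|/|c|$. The term indexed by $x$ equals
\[
\sigma^{-2}\phi_{v(x/\sigma)}(L_x),\qquad L_x=\Lambda_{x,S_x}\sa(\sigma^{-2}),\qquad v(x)=\int\eta(S_x+\tau Q_c,c)\,\sn(\tau)W_0\,d\tau .
\]
The function $v$ is supported on $|c|\asymp1$. It decays rapidly in $\delta$, together with all its derivatives, in every Sobolev norm of $\VV$.

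Replacing $(\Lambda,x)$ by $(\Lambda g,xg)$ multiplies $L_x$ on the right by an element of $G$ that depends only on $(x/\sigma,g)$. This element is a rational function whose denominators are powers of the squared lengths of the $c$-components of $x/\sigma$ and $xg/\sigma$. So applying $\mathcal D$ replaces $v$ by another function with the same properties. By \eqref{decay}, this proves \eqref{EB} without the minimum.

If $\mathrm m(\Lambda)<\min\{|x|,1/|x|\}$, a shortest vector of $\Lambda$ lies in $x^\perp\smallsetminus\BR x$. Then $\mathrm m(L_x)\ll\mathrm m(\Lambda)|x|/\sigma$, and \eqref{decay} supplies the minimum. Otherwise $(\sigma+\sigma^{-1})\mathrm m(\Lambda)\gg\sigma/|x|$, and the decay of $v$ supplies it.
\end{proof}

\section{Analysis of the Bessel Integrals}

We now fix one of the sums $P_\theta$. Put
\[
R=K\theta\ge K^{2\ve},\qquad \sigma=\sqrt Y/K\le K^{\ve/2},\qquad B=Y\theta^2=\sigma^2R^2 .
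\]
With $h$ as in \eqref{T}, introduce the variables
\begin{equation}\label{var}
b=hq,\qquad \alpha=\frac{\tilde n}Y,\qquad \beta=\frac bB,\qquad \bp=(p_1,p_2)=\Big(\frac{Kv_1}Y,\frac{Kv_2}{Y\theta}\Big).
\end{equation}

\begin{lem}\label{dual}
Up to a negligible error,
\begin{equation}\label{Pdual}
P_\theta=\frac{\sqrt Y}K\sum_{\nu\in\PP}\ \sum_{n,h\ge1}\lambda(n)\overline{W(\alpha/\beta)}\sum_{c\ne0}\rho(T,c)\,U_0(\alpha,\beta,\bp).
\end{equation}
Here $U_0$ is independent of $\nu$ and lies in a bounded family on $\BR_+^2\times(\BR^2\smallsetminus0)$. For a fixed $w_2\in C_c^\infty(\BR_+)$,
\begin{equation}\label{W}
W(v)=w_2(v)e^{\mp iKt(v)},\qquad t(v)=2\arcsin\big(\tfrac12\theta\sqrt{D/v}\big).
\end{equation}
\end{lem}

\begin{proof}
In \eqref{P} write $t=\theta\tau$ and $\tilde m=Ys^2$. Put
\[
\beta_\tau=b_t/B,\qquad \fn=p_1^2-D\theta^2p_2^2/4,\qquad \fq(\beta)=\alpha p_2^2+\beta\fn,\qquad z(\beta)=4\pi R\sqrt{|\fq(\beta)|}/|\fn| .
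\]
Then $\omega=sz(\beta_\tau)$ by \eqref{omega}. On the support we have $\beta_\tau\asymp\partial_\tau\beta_\tau\asymp1$ and $\fq(\beta_\tau)\asymp|\bp|^2$. Hence
\[
\omega\gg R/|\bp|,\qquad |\partial_\tau\omega|\asymp R/|\bp|,\qquad \partial_\tau^j\omega\ll R/|\bp|\quad(j\ge1).
\]
If $|\bp|$ exceeds a large constant, write $J_0(\omega)$ as the mean of $e^{i\omega\sin\varphi}$. If $|\bp|$ is below a small constant, use \eqref{Han}. In either case the $\tau$-integral is negligible by partial integration. We may thus replace the truncation in $v_1,v_2$ by a fixed smooth cutoff to $|\bp|\asymp1$.

Let $I(\tilde m)$ denote the $t$-integral, and apply Lemma \ref{Vor} to $\sqrt u\,V(u/Y)I(u)$. Since $v_2=[\nu,c]$, we have $q^2T(c)=\tilde nv_2^2+b\mathcal N$. By \eqref{Weyl}, for fixed $\nu,n,c$ the sum over $\mu,m$ becomes $\sum_h\rho(T,c)\mathcal I$, where
\begin{equation}\label{I}
\mathcal I=\frac{\sqrt Y\theta R\sqrt{|\fq(\beta)|}}{\fn}\iint e^{\pm iR\tau}w_1(\tau)\,2sV(s^2)\,J_0(sz(\beta_\tau))\,\JJ_{\operatorname{sgn}\fq(\beta)}(sz(\beta))\,ds\,d\tau .
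\end{equation}
When $\fq(\beta)>0$,
\begin{equation}\label{diff}
z(\beta)-z(\beta_\tau)=\operatorname{sgn}(\fn)\,R\,\Psi,\qquad \Psi=\frac{4\pi(\beta-\beta_\tau)}{\sqrt{\fq(\beta)}+\sqrt{\fq(\beta_\tau)}} .
\end{equation}

Suppose that $\beta$ lies outside a fixed compact neighborhood in $\BR_+$ of the range of $\beta_\tau$. If $\fq(\beta)>0$, the difference \eqref{diff} has size $\gg R\sqrt{1+|\beta|}$. If $\fq(\beta)<0$, the same bound holds for $z(\beta)+z(\beta_\tau)$, and $\JJ_-$ decays exponentially. For $z\le1$ the functions $\JJ_\pm(sz)$ have bounded $s$-derivatives. So partial integration in $s$, with $\rho(T,c)\ll1$, shows that these $\beta$ contribute negligibly. We insert a smooth cutoff to $\beta\asymp1$, after which $\fq(\beta)\asymp1$.

Now apply \eqref{Han} to both Bessel functions. The terms with equal signs are negligible by partial integration in $s$. Index the other two terms by $\iota=\pm1$, where $\iota\operatorname{sgn}\fn$ is the sign taken in $\JJ_+$. The phases $\pi/4$ produce the factor $i\iota\operatorname{sgn}\fn$, which cancels the sign of $\fn$ in \eqref{I}. We are left with
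\[
\sqrt Y\theta\sum_\iota\iint\mathcal A_\iota\,e^{\pm iR\tau+i\iota sR\Psi}\,ds\,d\tau,
\]
where
\[
\mathcal A_\iota=\frac{i\iota}{2\pi}w_1(\tau)V(s^2)\Big(\frac{\fq(\beta)}{\fq(\beta_\tau)}\Big)^{1/4}A_0\Big(\frac{-\iota\fn}{4\pi sR\sqrt{\fq(\beta_\tau)}}\Big)A_{2it_\phi}\Big(\frac{\iota\fn}{4\pi sR\sqrt{\fq(\beta)}}\Big).
\]
This amplitude has bounded derivatives in all variables, \emph{including across $\fn=0$}.

Let $\tau_0=t(\alpha/\beta)/\theta$, so that $\beta_{\tau_0}=\beta$. Then $\Psi=(\tau-\tau_0)\Psi_1$, where $|\Psi_1|\asymp1$ and $\Psi_1$ has bounded derivatives. The substitution $\tau=\tau_0+\xi/R$ gives
\[
\frac{\sqrt Y}Ke^{\pm iKt(\alpha/\beta)}\sum_\iota\int e^{\pm i\xi}\int\mathcal A_\iota\,e^{i\iota s\xi\Psi_1}\,ds\,d\xi .
\]
The inner integral and its derivatives in $(\alpha,\beta,\bp)$ decay rapidly in $\xi$. Let $U_0$ be the sum over $\iota$, multiplied by $\overline V(\alpha)$ and the two cutoffs. Finally take $w_2=1$ on the range of $\alpha/\beta$.
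\end{proof}

Since $b\asymp B$ is a positive integer in \eqref{Pdual}, we assume from now on that $B\gg1$.

\section{Fourier--Jacobi Coefficients}

\subsection{Definitions}
Fix $w_3\in C_c^\infty(\BR)$ with $\int w_3(t)e^{-2\pi t^2}dt=1$. For $T>0$ and $c\in\BR^2\smallsetminus0$ define
\[
U(T,c)=\sqrt{\alpha/\beta}\;U_0(\alpha,\beta,\bp)\,w_3(T_{12}/\sqrt\beta),
\]
where in this formula
\begin{equation}\label{coord}
\beta=T_{22},\qquad \alpha=\det T+D\theta^2\beta/4,\qquad \bp=\big(\sqrt\beta\,(c_1-T_{12}c_2/\beta),\ c_2\big).
\end{equation}
Let $E$ be the function attached to $U$ and $\sigma$ by Lemma \ref{Eis}.

Write points of $\BR^4$ as $(v,c_2,\delta_2)$ with $v=(c_1,\delta_1)$. Embed $G$ in $\Sp_4(\BR)$ by its action on $v$. For $z\in\BR^2$ and $s\in\BR$ let
\[
\mathbf h(z,s):(v,c_2,\delta_2)\mapsto(v+c_2z,\ c_2,\ \delta_2+[v,z]+sc_2).
\]
Then $\mathbf h(z,s)\mathbf h(z',s')=\mathbf h(z+z',s+s'+[z,z'])$ and $\mathbf h(z,s)g=g\,\mathbf h(zg,s)$. Let $\mathbf t=\mathbf m(\mathrm{diag}(1,B^{-1/2}))$, which commutes with $G$. For $L=\sqrt b\,\BZ^2g\in X_b$ put
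\[
E_L(\sqrt b\,zg)=\int_0^1E(\BZ^4\mathbf h(z,s)g\mathbf t)\,e(-bs)\,ds .
\]
The two group relations show that $E_L$ depends only on $L$ and belongs to $\HH(L)$.

\subsection{Unfolding}
Let $g_x=\sn(x)\sa(\theta^2)$, and define
\[
\Theta_x(\zeta)=\sqrt\theta\sum_{r\equiv D\,(2)}e\Big(\frac{r^2-D}4x+r\theta\zeta_2+\zeta_1\zeta_2\Big)e^{-2\pi(\zeta_1+r\theta/2)^2}.
\]
This function lies in $\HH(\BZ^2g_x)$, has norm $\asymp1$, and has period $1$ in $x$. Put
\begin{equation}\label{TT}
\TT=\int_0^1\sum_{L\subset\BZ^2g_x}\langle E_L,\ \phi_W(L)\Theta_x\rangle\,dx,
\end{equation}
where $L$ runs over the sublattices of index at most $CB$, for a large constant $C$.

\begin{lem}\label{unfold}
Up to a negligible error, $P_\theta=YK^{-1}\theta^{-1/2}\,\TT$.
\end{lem}

\begin{proof}
The sublattices of index $b$ are $L=\BZ^2\left(\begin{smallmatrix}q&j\\0&h\end{smallmatrix}\right)g_x$, with $qh=b$ and $j$ modulo $h$. Thus $L=\sqrt b\,\BZ^2g$, where
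\[
g=\sn(x_1)\sa(y_1),\qquad x_1=(qx+j)/h,\qquad y_1=q\theta^2/h .
\]
For $\zeta=\sqrt b\,zg$ we have $\mathbf h(z,s)g\mathbf t=\mathbf n(S)\mathbf m(A)$, with
\[
S=\begin{pmatrix}x_1&\theta\zeta_2/h\\ \theta\zeta_2/h&s+\zeta_1\zeta_2/b\end{pmatrix},\qquad
A=\begin{pmatrix}1&0\\ \zeta_1/(q\theta)&1\end{pmatrix}\begin{pmatrix}\sqrt{y_1}&0\\0&B^{-1/2}\end{pmatrix}.
\]
So \eqref{EF} gives
\[
E_L(\zeta)=\sqrt{\frac{y_1}B}\sum_{T_{22}=b}e\Big(T_{11}x_1+\frac{2T_{12}\theta\zeta_2}h+\zeta_1\zeta_2\Big)\sum_c\rho(T,c)U(A^tTA,cA/\sigma).
\]
Expand $\phi_W(L)$ by \eqref{Kir}, with summation variable $n$. Compute the inner product as a mean over $[0,q\theta]\times[0,h/\theta]$. The mean over $\zeta_2$ forces $2T_{12}=hr$. The sum over $j$ gives a factor $h$ and forces $T_{11}=n+ha$ with $a\in\BZ$. The integral over $x$ forces $r^2-4aq=D$. Therefore
\[
T=\begin{pmatrix}n&0\\0&0\end{pmatrix}+h\begin{pmatrix}a&r/2\\ r/2&q\end{pmatrix}.
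\]

The pairs $(q,\ r\bmod2q)$ with $r^2\equiv D\pmod{4q}$ correspond bijectively to the $\nu\in\PP$. Under this correspondence the second matrix is the norm form in a basis with $\nu=(1,0)$. Hence $T$ is the form \eqref{T}, and $v_1=qc_1-rc_2/2$, $v_2=c_2$. Also $\det T=nb-Dh^2/4$. It follows that the quantities \eqref{coord}, evaluated at $(A^tTA,cA/\sigma)$, are exactly those in \eqref{var}. Furthermore
\[
(A^tTA)_{12}=\sqrt\beta\,(\zeta_1+r\theta/2),\qquad ny_1=\alpha/\beta .
\]

Replacing $r$ by $r+2q$ is a change of basis that fixes $\nu$. So summing over $r$ in a class modulo $2q$ extends the $\zeta_1$-integral to $\BR$, where it equals $1$ by the choice of $w_3$. The remaining factors multiply to
\[
\sqrt{\frac{y_1}B}\cdot\frac{\sqrt\theta}{q\theta}\cdot\frac h{\sqrt n}\cdot\sqrt{\frac\alpha\beta}=\sqrt{\frac\theta Y}.
\]
Comparison with \eqref{Pdual} completes the proof.
\end{proof}

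\subsection{The Mean Square}

\begin{lem}\label{mass}
We have $\sum_{b\ge1}\int_{X_b}\|E_L\|^2dL\prec1/\sigma$.
\end{lem}

\begin{proof}
By Bessel's inequality, the sum is at most the mean of $|E(\Lambda)|^2$ over $\Lambda=\BZ^4\mathbf h(z,s)g\mathbf t$, with $z,s$ modulo $1$ and $g\in\Gamma\backslash G$. Take $g=\sn(x)\sa(y)\sk$ with $y\ge\sqrt3/2$ and $\sk\in\mathrm{SO}_2$. The vectors of $\Lambda$ are
\[
\big((v+cz)g,\ c/\sqrt B,\ \sqrt B(\delta+[v,z]+sc)\big),\qquad v\in\BZ^2,\quad c,\delta\in\BZ .
\]
Let $\mathcal R(\varrho)$ count the non-zero vectors of length at most $\varrho$. First let $\varrho\le\varrho_0$, a small constant, and put $\eta=\varrho/\sqrt B$. We count pairs of such vectors on average over $z,s$.

If $c=0$, then $v\ne0$. There are $O(\varrho\sqrt y)$ possible $v$, and each occurs with probability $O(\eta)$. So pairs of these vectors contribute $O(\varrho^3y)$.

Next fix $0<|\tilde c|\le|c|\le\varrho\sqrt B$. The number of $v$ with $|(v+cz)g|\le\varrho$ is always $O(\sqrt y)$, and its mean is $\pi\varrho^2$. So the mean number of pairs $(v,\tilde v)$ is $O(\varrho^2\sqrt y)$. Given $z,v,\tilde v$, the first vector confines $s$ to $|c|$ equally spaced intervals of length $2\eta/|c|$. Of these, $O(\eta|c|+(c,\tilde c))$ are compatible with the second vector. Summing $\eta^2+\eta(c,\tilde c)/|c|$ over $c,\tilde c$ gives $O(\varrho^2\log K)$.

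For $\varrho>\varrho_0$ use $\mathcal R(\varrho)\ll\varrho^4(1+\mathcal R(\varrho_0))$. In all cases, the mean of $\mathcal R(\varrho)^2$ over $z,s$ is $O(\varrho^3(1+\varrho)^5y\log K)$.

Finally, the vectors with $c=0$ and $v\in0\times\BZ$ form a plane lattice of covolume $\sqrt{B/y}$. Hence $\mathrm m(\Lambda)\ll(B/y)^{1/4}$. By \eqref{EB} and a dyadic decomposition, the mean of $|E|^2$ over $z,s$ is $\prec\sigma^{-1}y\min\{1,K^{O(1)}/y\}$. It remains to integrate against $dy/y^2$.
\end{proof}

\section{Estimates for $P_\theta$}

\subsection{Thickening the Horocycle}
Put $\varDelta=K^\ve$, so that $R\ge\varDelta^2$. Let $\chi\in C_c^\infty(\BR)$ be real, with integral $1$ and with sufficiently many higher moments equal to zero. Define $\psi$ on $G$ by
\[
\psi(u)\,du=\varDelta^2R\;\chi(\varDelta(u_{11}-1))\,\chi(\varDelta u_{12})\,\chi(Ru_{21})\,du_{11}\,du_{12}\,du_{21}.
\]
By \eqref{EB}, every derivative of $E$ is $O(K^3)$. Taylor's theorem then gives $E_L(\zeta)=\int\psi(u)E_{Lu}(\zeta u)\,du$ up to a negligible error. Insert this into \eqref{TT} and fold the variable $g_xu$ modulo $\Gamma$. Up to a negligible error,
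\begin{equation}\label{TXi}
\TT=\int_{X_1}\ \sum_{[L_0:L]\le CB}\langle E_L,\ \phi_{\Xi(L_0)}(L)\rangle\,dL_0,
\end{equation}
where
\[
\Xi(\BZ^2g)=\sum_{\gamma\in\Gamma}\int_0^1\psi(u)\;u^{-1}W\otimes\Theta_x(\,\cdot\,u^{-1})\Big|_{u=g_x^{-1}\gamma g}\,dx\ \in\ \VV\otimes\HH(\BZ^2g).
\]
In \eqref{TXi}, the functional $v\mapsto\phi_v(L)$ is applied to the first tensor factor.

\begin{lem}\label{Xi}
In $\VV\otimes\mathscr H_1$ we have $\|\Xi\|^2\prec R\theta^2$.
\end{lem}

\begin{proof}
Unfolding gives
\[
\|\Xi\|^2=\sum_{\gamma\in\Gamma}\int_0^1\!\!\int_0^1\psi^*(u)\,\langle uW,W\rangle\,\langle\Theta_x(\,\cdot\,u),\Theta_{x'}\rangle\Big|_{u=g_{x'}^{-1}\gamma g_x}dx\,dx',
\]
where $\psi^*(u)=\int\psi(g)\psi(ug)\,dg$. On the support of $\psi^*$ we have $u=1+O(1/\varDelta)$. Along the flow $u_s=\sa(e^s)\,u\,\sa(e^s)$ we have $\partial_s^j\psi^*(u_s)\ll\varDelta^{j+2}R$. The terms with $\gamma_{21}=0$ have $u=\sn((x-x'+j)/\theta^2)$ with $j\in\BZ$, so they contribute $O(\varDelta^2R\theta^2)$.

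The other terms lie in $K^{O(1)}$ double cosets of $\sn(\BZ)$. We show that each coset is negligible. Unfold it to an integral over $(x,x')\in\BR^2$. Then
\[
u_{21}=\gamma_{21}\theta^2,\qquad u_{11}=\gamma_{11}-\gamma_{21}x',\qquad u_{22}=\gamma_{22}+\gamma_{21}x .
\]
The flow multiplies $u_{11}$ by $e^s$ and $u_{22}$ by $e^{-s}$. It therefore preserves this surface and the measure $dx\,dx'$.

To evaluate the theta factor, let $\vartheta_j(\tau,Z)=\sum_{r\equiv j\,(2)}e(r^2\tau/4+rZ)$. With the slash action of weight $1/2$ and index $1$, put
\[
\vartheta_j(g,\tau;\zeta)=e(\zeta_1Z)\,(\vartheta_j|g)(\tau,Z),\qquad Z=\tau\zeta_1+\zeta_2 .
\]
Then $\Theta_x=e(-Dx/4)\vartheta_D(g_x,i;\cdot)$. Replacing $i$ by $\tau$ here replaces the Gaussian $e(it^2)$ in $\Theta_x$ by $e(\tau t^2)$. The cocycle relation reads
\[
\vartheta_j(gu,i;\zeta u)=\pm(u_{21}i+u_{22})^{-1/2}\,\vartheta_j(g,u(i);\zeta).
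\]
Each element of $\Gamma$ acts on $(\vartheta_0,\vartheta_1)$ by a constant unitary matrix \cite[\S5]{EZ}. As $g_x=\gamma^{-1}g_{x'}u$, we obtain
\[
\langle\Theta_x(\,\cdot\,u),\Theta_{x'}\rangle=\epsilon_\gamma\,e\Big(-\frac{D(u_{11}+u_{22})}{4\gamma_{21}}\Big)(u_{21}i+u_{22})^{-1/2}\int e\big((u(i)+i)t^2\big)\,dt,
\]
where $|\epsilon_\gamma|\le1$ is constant on the surface.

Thus the integrand is $\mathcal G(u)\langle uW,W\rangle$, with $\partial_s^j\mathcal G(u_s)\ll\varDelta^{j+2}R$. Let $\chi_1(s)=\varDelta^{3/2}\chi(\varDelta^{3/2}s)$. By Taylor's theorem we may replace $\mathcal G(u)$ by $\int\chi_1(s)\mathcal G(u_{-s})\,ds$. By invariance of the measure, the average may then be moved to the other factor. It remains to show that
\[
\int\chi_1(s)\,\langle u\,\sa(e^s)W,\ \sa(e^{-s})W\rangle\,ds
\]
is negligible. This is the trace of the unitary operator $u$ composed with the integral operator whose kernel is
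\[
(v,v')\mapsto\int\chi_1(s)\,W(e^sv)\,\overline{W(e^{-s}v')}\,ds .
\]
By \eqref{W} the phase is $\mp K(t(e^sv)-t(e^{-s}v'))$. The two parts of its $s$-derivative have the same sign, so this derivative has size $\asymp R\ge\varDelta^2$. By partial integration, the kernel and its derivatives are negligible. It has fixed compact support, so its trace norm is negligible too.
\end{proof}

Let $\Xi^\flat=(\sa(1/R)\otimes1)\Xi$ and $Z=\varDelta R$. By \eqref{W} and the form of the Lie algebra action, the $j$-th Sobolev norm of $\sa(1/R)W=W(\cdot/R)$ is $O(R^j)$. On the support of $\psi$, the element $\sa(1/R)u^{-1}\sa(R)$ stays in a fixed compact set. So the $j$-th Sobolev norm of $\Xi^\flat$ in the factor $\VV$ is $O_j(K^{O(1)}R^j)$, with the exponent $O(1)$ independent of $j$. The $\mathrm{SO}_2$-types beyond $Z$ are therefore negligible, and Lemma \ref{Xi} yields
\begin{equation}\label{XiZ}
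\|\Xi^\flat\|_Z^2\prec R\theta^2 .
\end{equation}

\subsection{Application of the Large Sieve}
In \eqref{TXi} factor $[L_0:L]=b_1b_2$, where $b_1$ is square-full, $b_2$ is square-free, and $(b_1,b_2)=1$. There is a unique lattice $L_1$ between $L$ and $L_0$ with $[L_0:L_1]=b_1$. By \eqref{swap}, the right side of \eqref{TXi} equals
\[
\sum_{b_1}\int_{X_{b_1}}\sum_{b_2}\ \sum_{[L_1:L]=b_2}\big\langle\Pi_{L_1}E_L,\ \phi_{V_{b_1}\Xi(L_1)}(L)\big\rangle\,dL_1 .
\]
By Cauchy's inequality its square has modulus at most $\Sigma_1\Sigma_2$, where $\Sigma_1$ and $\Sigma_2$ are the same sums and integrals of $\|\Pi_{L_1}E_L\|^2$ and $\|\phi_{V_{b_1}\Xi(L_1)}(L)\|^2$ respectively. By \eqref{swap}, Lemma \ref{frame}(1) and Lemma \ref{mass},
\[
\Sigma_1\prec\sum_b\int_{X_b}\|E_L\|^2\,dL\prec1/\sigma .
\]
In $\Sigma_2$ drop all conditions on $b_2$ except $b_2\le CB/b_1$, and note that $CB\le Z^2$. We have $\phi_v(L)=\phi_{\sa(1/R)v}(L\,\sa(R))$. Apply Lemma \ref{LS} at the lattice $L_1\sa(R)$, one coordinate of $\HH(L_1)$ at a time. Then Lemma \ref{frame}(2) and \eqref{XiZ} give
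\[
\Sigma_2\ll\sum_{b_1}Z\Big(\frac B{b_1}\Big)^{3/2}\|V_{b_1}\Xi^\flat\|_Z^2\prec R^2\theta^2B^{3/2}\sum_{b_1\le CB}b_1^{-1/2}\prec R^2\theta^2B^{3/2}.
\]
The last step uses that there are $O(\sqrt x)$ square-full numbers up to $x$.

\subsection{Conclusion}
Since $B=\sigma^2R^2$ and $\sigma\prec1$, we have $|\TT|^2\prec\sigma^2R^5\theta^2\prec K^5\theta^7$. By Lemma \ref{unfold},
\[
P_\theta\prec YK^{-1}\theta^{-1/2}\cdot K^{5/2}\theta^{7/2}=K^{3/2}\theta^3\,Y .
\]
This proves Proposition \ref{prop}, and with it Theorem \ref{T3}.

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\subsection{Convoluted Asai $L$-functions}
The completion of $L(s,\As(f)\times\phi)$ by the factor
\[
\gamma_k(s)=D^s(2\pi)^{-4s}\prod_\pm\Gamma(s+k-1\pm it_\phi)\,\Gamma(s\pm it_\phi)
\]
is invariant up to sign under $s\mapsto1-s$; see \cite{Ra,Kr} and \cite[\S9.2]{LQ}. It is entire even when $\As(f)$ is not cuspidal. Indeed, a pole would require a twist of $\phi$ to be an isobaric summand of $\As(f)$. Since $t_\phi\ne0$, the gamma factor $\Gamma(s+k-1)\Gamma(s)$ of $\As(f)$ excludes this.

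\begin{lem}\label{Dir}
For $\mathrm{Re}\,s$ large,
\[
L(s,\As(f)\times\phi)=L(2s,\Sym^2\phi)\sum_{\mu\in\PP}\sum_{m\ge1}\frac{\lambda(m)\lambda_f(m\mu^2)}{(m\,\N(\mu)^2)^s}.
\]
\end{lem}

\begin{proof}
For $p\nmid D$, the equality of the Euler factors is \cite[Lemma D.1(1),(2)]{LQ}; the split case is an identity of Garrett \cite[\S4]{Ga}.

Let $(p)=(\varpi)^2$ and $X=p^{-s}$. Let $a^{\pm1}$ and $c^{\pm1}$ be the Satake parameters of $f$ and $\phi$, and put $\tau=a^2+a^{-2}$. The $\varpi$-part of $\mu$ is $1$ or $\varpi$, and
\[
g(z)=\sum_{j\ge0}\big(\lambda_f(\varpi^{2j})+X^2\lambda_f(\varpi^{2j+2})\big)z^j=\frac{1+(1+\tau)X^2+(1-X^2)z}{1-\tau z+z^2}.
\]
So the local factor of the double sum is
\[
\frac{c\,g(cX)-c^{-1}g(c^{-1}X)}{c-c^{-1}}=\frac{(1-X^2)(1+cX)(1+c^{-1}X)}{\prod_{\pm,\pm}(1-a^{\pm2}c^{\pm1}X)}.
\]
Multiplication by $L_p(2s,\Sym^2\phi)$ gives the convolution of $\{a^2,1,a^{-2}\}$ with $\{c,c^{-1}\}$, as required.
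\end{proof}

\subsection{Application of Theorem \ref{T3}}
By the functional equation, as in \cite[Theorem 5.3]{IK},
\[
|L(1/2,\As(f)\times\phi)|\le\frac1\pi\bigg|\int_{(3)}L(1/2+s,\As(f)\times\phi)\frac{\gamma_k(1/2+s)}{\gamma_k(1/2)}e^{s^2}\frac{ds}s\bigg| .
\]
On fixed lines $\mathrm{Re}\,s>0$, the gamma quotient is $O(k^{2\mathrm{Re}\,s}e^{O(|s|)})$. Insert Lemma \ref{Dir} and a smooth dyadic partition $1=\sum_YV_0(\tilde m/Y)$. The piece indexed by $Y$ is $Y^{-1/2-s}A_f(Y;V_s)$, where $V_s(x)=V_0(x)x^{-1/2-s}$.

For $Y>K^{2+\ve}$, move the contour far to the right; these pieces are negligible. For the other $Y$, move it to $\mathrm{Re}\,s=\ve$, where $L(1+2s,\Sym^2\phi)\ll1$. For $k\asymp K$, Cauchy's inequality gives
\[
|L(1/2,\As(f)\times\phi)|^2\prec1+\sum_{Y\le K^{2+\ve}}\frac1Y\int|A_f(Y;V_{\ve+it})|^2e^{-t^2/2}\,dt .
\]
Since $\|V_{\ve+it}\|_{C^j}\ll(1+|t|)^j$ and $\omega_f\gg k^{-\ve}$, Theorem \ref{T3} implies Theorem \ref{T2}. Theorem \ref{T1} follows on taking $K=k-1$.

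\appendix
\section{The Large Sieve over Sublattices}\label{AppA}

We prove Lemma \ref{LS}. Normalize $\|v\|_Z=1$. Let $L_0=\BZ^2g$ with $g=\sn(x_0)\sa(y_0)\sk$ and $y_0\ge\sqrt3/2$. After absorbing $\sk$ into $v$, we may assume $\sk=1$.

\subsection{The Case $M=Z^2$}
Let $\Phi$ be the sum of $Z^{-2j}|\phi_{\mathcal Dv}|^2$ over the monomials $\mathcal D$ of degree $j\le2$ in a basis of the Lie algebra. Then $\int_{\Gamma\backslash G}\Phi\ll1$. Let
\[
\Omega=\{\sn(t)\sa(e^s)\sk_\varphi:\ |t|,|s|,|\varphi|\le1/Z\},
\]
where $\sk_\varphi$ is the rotation by $\varphi$. Sobolev's inequality gives
\begin{equation}\label{Sob}
\sum_L|\phi_v(L)|^2\ll Z^3\sum_L\int_\Omega\Phi(Lu)\,du .
\end{equation}
Put $\Phi_0(y,\sk)=\int_0^1\Phi(\sn(x)\sa(y)\sk)\,dx$. By \eqref{Kir}, Parseval and \eqref{Wil},
\[
\int_{y_1}^{2y_1}\!\!\int_0^1|\phi_W(\sn(x)\sa(y))|^2dx\,\frac{dy}y\ll\int_{|u|\ge y_1}|W(u)|^2\frac{du}{|u|}.
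\]
Since multiplication by $2\pi iu$ comes from the Lie algebra, we deduce that, uniformly in $\sk$,
\begin{equation}\label{const}
\int_{y_1}^{2y_1}\Phi_0(y,\sk)\frac{dy}y\ll\min\{1,Z^2/y_1^2\}.
\end{equation}

\emph{Suppose that $y_0>Z$.} Up to scaling, the lattices $Lu$ in \eqref{Sob} are
\[
\BZ^2\,\sn\Big(\frac{q(x_0+y_0t)+j}h\Big)\sa\Big(\frac{qy_0e^s}h\Big)\sk_\varphi,\qquad qh\le Z^2,\quad j\bmod h .
\]
Here $qy_0t$ covers an interval of length at least $2$. Summing over $j$ and averaging over $t$ therefore gives $O(h\,\Phi_0(qy_0e^s/h,\sk_\varphi))$. For $h\asymp h_0$, the ranges of $qy_0e^s/h$ overlap $O(1+h_0/Z)$ times. By \eqref{const}, these $h$ contribute $O(h_0(Z+h_0))$. Summing over dyadic $h_0\le Z^2/q$ and over $q$ gives $O(Z^4)$.

\emph{Suppose that $y_0\le Z$.} The right side of \eqref{Sob} is at most $Z^3\int_{\Gamma\backslash G}\Phi(g')\mathcal C(g')\,dg'$. Here $\mathcal C(g')$ counts the $X\in g'^{-1}\mathrm M_2(\BZ)g$ with trace $O(Z)$ and traceless part $O(1)$. This lattice is self-dual for the polar form of the determinant. Poisson summation with a band-limited majorant gives
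\[
\mathcal C(g')\ll Z\cdot\#\{X\in g'^{-1}\mathrm M_2(\BZ)g:\ |X|\le1/2,\ |\tr X|\le1/Z\}.
\]
The point $X=0$ contributes $O(Z^4)$. Every other point has rank one, because $\det X\in\BZ$. So it has the form $(z'^\perp)^tz$, with $z\in L_0\smallsetminus0$ and $z'$ primitive in $\BZ^2g'$. These vectors satisfy $|z||z'|\le1$ and $|[z,z']|\le1/Z$.

Unfolding the sum over $z'$ gives a constant times the integral of $\Phi_0(y,\sk)$ over the points $z'=(0,1)\sa(y)\sk\in\BR^2$ in this region. For $|z'|\asymp\varrho\le1/|z|$, the angle of $z'$ lies in a set of measure $O(1/(Z|z|\varrho))$. By \eqref{const}, this part of the integral is $O(\varrho\min\{1,Z^2\varrho^4\}/(Z|z|))$. So the points of rank one contribute
\[
\ll Z^3\sum_{z\in L_0\smallsetminus0}|z|^{-2}\min\{1,Z^2|z|^{-4}\}\ll Z^3(y_0+\log2Z)\ll Z^4 .
\]

\subsection{The General Case}
Put $J=Z/\sqrt M$. Realize $\VV$ on the projective line, where $\|v\|_Z^2\asymp\sum_{j\le3}Z^{-2j}\|v^{(j)}\|^2$. Split $v$ smoothly into $O(J)$ pieces $v_i$ supported on arcs of length $O(1/J)$. Since $J\le Z$, we have $\sum_i\|v_i\|_Z^2\ll1$.

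Choose $g_i\in G$, a rotation followed by a dilation, that stretches the $i$-th arc by a factor $\asymp J$. The chain rule gives $\|g_iv_i\|_{\sqrt M}\ll\|v_i\|_Z$. Apply the first case, with $\sqrt M$ in place of $Z$, to $g_iv_i$ and $L_0g_i^{-1}$. By Cauchy's inequality,
\[
\sum_{[L_0:L]\le M}|\phi_v(L)|^2\ll JM^2\sum_i\|v_i\|_Z^2\ll ZM^{3/2}.
\]

\section{Projections and the Operators $V_m$}\label{AppB}

We prove Lemma \ref{frame}. Put $\tau_l\Phi(\zeta)=e([l,\zeta])\Phi(\zeta+l)$, so that $\tau_l\tau_{l'}=e([l',l])\tau_{l+l'}$. On $\HH(L)$, the projection $\Pi_{L'}$ is the average of $\tau_l$ over $l\in L'/L$.

Suppose that the prime $p$ divides the covolume of $L$ exactly once. Then
\[
\sum_{[L':L]=p}\Pi_{L'}=1+J,\qquad J=\frac1p\sum_{l\in p^{-1}L/L}\tau_l .
\]
The operator $J$ is self-adjoint. The pairing $e([l,l'])$ on $p^{-1}L/L$ is non-degenerate, so $J^2=1$. Hence
\begin{equation}\label{two}
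0\le\sum_{[L':L]=p}\Pi_{L'}\le2 .
\end{equation}
Applying this to the primes dividing $b_2$ in turn proves (1).

For (2), note that $V_{mm'}=V_mV_{m'}$ when $(m,m')=1$. It suffices to prove $\|V_{p^j}\|^2\le3(j+1)p^j$ on $\mathscr H_b$ for $p\nmid b$. Opening the square and using \eqref{swap}, we find
\[
V_{p^j}^*V_{p^j}=\sum_{i=0}^j(1+p+\dots+p^{j-i})\,\mathsf T_i,\qquad \mathsf T_i\Xi(L)=\sum_{\substack{L'\in X_b\\ [L:L\cap L']=p^i}}\Pi_L\Xi(L').
\]
So it is enough to show that $\|\mathsf T_i\|\le(p+1)p^{i-1}$ for $i\ge1$.

For $L'$ in this sum, choose a basis with $L=\langle e_1,e_2\rangle$ and $L'=\langle p^ie_1,p^{-i}e_2\rangle$. Put $L_s=\langle p^se_1,p^{-s}e_2\rangle$. Since $pe_1\in L$ and $p^{-1}e_2\in L'$, we have $\Pi_L=\Pi_L\Pi_{L_1}$ on $\HH(L')$. By induction,
\[
\Pi_L\Xi(L')=\Pi_{L_0}\Pi_{L_1}\cdots\Pi_{L_{i-1}}\Xi(L').
\]
As $L'$ varies, the chains $L_0\supset L_0\cap L_1\subset L_1\supset\dots\subset L_i$ run once through the non-backtracking paths of length $2i$ from $L$ in the Bruhat--Tits tree at $p$.

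Consider square-integrable sections $\Phi(M,L)\in\HH(L)$, where $L\in X_b$ and $[L:M]=p$. Define
\[
\mathsf I\,\Xi(M,L)=\Xi(L),\qquad
\mathsf A\Phi(M,L)=\sum_{L'\ne L}\Pi_L\Phi(M,L'),\qquad
\mathsf B\Phi(M,L)=\sum_{M'\ne M}\Phi(M',L).
\]
The description by paths says that $\mathsf T_i=\mathsf I^*\mathsf A(\mathsf B\mathsf A)^{i-1}\mathsf I$. Clearly $\|\mathsf I\|^2=p+1$ and $\|\mathsf B\|\le p$. For fixed $M$ we have $\mathsf A+1=\mathsf S^*\mathsf S$, where $\mathsf S:\bigoplus_{L\supset M}\HH(L)\to\HH(M)$ is the sum map. By \eqref{two}, $\|\mathsf S\mathsf S^*\|\le2$. Hence $\|\mathsf A\|\le1$, and the bound for $\mathsf T_i$ follows.

\end{document}
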